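\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\size}[1]{\left|#1\right|}
\newcommand{\Set}[2]{\left\{{#1}:\,{#2}\right\}}
\newcommand{\Setx}[1]{\left\{{#1}\right\}}

\DeclareMathOperator{\KG}{KG}
\DeclareMathOperator{\SG}{SG}
\DeclareMathOperator{\XG}{XG}

\begin{document}
\title{\textbf{Edge-critical subgraphs of Schrijver graphs: A short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  Kaiser and Stehl\'{\i}k constructed a spanning subgraph $\XG(n,k)$ of
  the Schrijver graph $\SG(n,k)$ and proved that it is
  $(n-2k+2)$-chromatic and edge-critical. We give a short proof of their
  theorem, based on a description of the edges of $\XG(n,k)$ by
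  inequalities. The chromatic number is obtained directly from the
  Borsuk--Ulam theorem, and criticality follows by induction on $k$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $k\geq 1$ and $n\geq 2k$ be integers. The \emph{Kneser graph}
$\KG(n,k)$ has a vertex for each $k$-subset of $[n]=\Setx{1,\dots,n}$,
with disjoint subsets adjacent. Kneser~\cite{Kne55} coloured it with
$n-2k+2$ colours, and Lov\'asz~\cite{Lov78} proved that fewer colours
do not suffice. Call a subset of $[n]$ \emph{stable} if it contains no
two consecutive integers and at most one of $1$ and $n$. The stable
$k$-subsets induce the \emph{Schrijver graph} $\SG(n,k)$. By a theorem
of Schrijver~\cite{Sch78}, this graph still needs $n-2k+2$ colours,
while none of its proper induced subgraphs does.

A graph is \emph{edge-critical} if all of its proper subgraphs,
induced or not, can be coloured with fewer colours than the whole graph.
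Most Schrijver graphs do not have this property. Kaiser and
Stehl\'{\i}k found an explicit edge-critical subgraph of $\SG(n,k)$
with the same chromatic number, first for $k=2$~\cite{KS20} and then
in general~\cite{KS22}. Their graph $\XG(n,k)$ keeps all the vertices
of $\SG(n,k)$, but only the \emph{almost-interlacing} edges, whose
definition is recalled in Section~\ref{sec:definition}.

\begin{theorem}[Kaiser and Stehl\'{\i}k~\cite{KS22}]\label{thm:main}
  If $k\geq 1$ and $n\geq 2k$, then $\XG(n,k)$ is an edge-critical
  graph of chromatic number $n-2k+2$.
\end{theorem}

The proof in~\cite{KS22}, which is the only earlier proof we know of,
has two parts. The lower bound on the chromatic number comes from a
homomorphism from a generalised Mycielski graph, combined with a theorem
of Stiebitz~\cite{Sti85}. Criticality, the longer part, is shown by
a colouring defined by seven rules, whose verification requires a
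detailed classification of the vertices.

In this paper we give a shorter proof. To each vertex we attach a
non-increasing sequence of $k$ of its elements, called its
\emph{profile}. We show that disjoint vertices with profiles
$(a_1,\dots,a_k)$ and $(b_1,\dots,b_k)$ are adjacent precisely when
$a_j>b_{j+1}$ and $b_j>a_{j+1}$ for all $j<k$. These inequalities
survive the deletion of the first term of each profile, and this
allows us to prove criticality by induction on $k$, starting from the
complete graph. They also make it easy to derive the lower bound from
the Borsuk--Ulam theorem, the only result we use without proof.

Several ingredients come from earlier work. The necessity of the
inequalities is essentially~\cite[Lemma~5.1]{KS22}, and our proof of it
uses the same invariant. The map $F$ in Section~\ref{sec:chi} was
obtained by writing the iterates of the homomorphism
of~\cite[Lemma~4.2]{KS22} in closed form. We apply it through a covering
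argument in the style of B\'ar\'any~\cite{Bar78}, which reflects the known
relation between generalised Mycielski graphs and spheres
(see~\cite{MS19,ST06}). The reduction from $k$ to $k-1$ resembles
Stahl's homomorphism from $\KG(n,k)$ to $\KG(n-2,k-1)$~\cite{Sta76}.
Finally, as in~\cite{KS20,KS22}, many vertices are coloured by one of
their elements, an idea that goes back to Kneser. What is new here is the
characterisation of the edges by profiles and the induction built on it.

Profiles are introduced in Section~\ref{sec:preliminaries} and related
to $\XG(n,k)$ in Section~\ref{sec:definition}. Section~\ref{sec:chi}
contains the lower bound, and Section~\ref{sec:critical} the proof of
criticality.

\section{Preliminaries}
\label{sec:preliminaries}

We think of $[n]$ as cyclically ordered, and we put $[0]=\emptyset$. The
only cyclic intervals that we need to name are
\begin{equation*}
  [d,c]=\Setx{d,\dots,n}\cup[c],\qquad\text{where $0\leq c<d\leq n$.}
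\end{equation*}
Following Schultz~\cite{Sch10}, we call a subset of $[n]$
\emph{semi-stable} if it contains no two consecutive integers; such a
set may contain both $1$ and $n$.

Let $X$ be a $k$-subset of $[n]$. For $j\in[k]$, let $x_j$ be the
$r_j$-th largest element of $X$, where
\begin{equation*}
  r_j=j-\size{X\cap[j-1]}.
\end{equation*}
The sequence $(x_1,\dots,x_k)$ is the \emph{profile} of $X$. It does not
depend on $n$. For example, the profile of $\Setx{4,6,9,12}$ is
$(12,9,6,4)$, and that of $\Setx{2,6,9,12}$ is $(12,9,9,6)$. The
profiles of sets named $A$, $B$, $X$, $Y$ are always denoted by the
corresponding lower-case letters.

\begin{observation}\label{obs:profile}
  The profile of a $k$-subset $X$ of $[n]$ has the following properties:
  \begin{enumerate}[label=(\roman*)]
  \item $\max X=x_1\geq\dots\geq x_k$ and
    $\Setx{x_1,\dots,x_k}=X\setminus[k-1]$,
  \item for $j\in[k-1]$, we have $x_j=x_{j+1}$ if and only if $j\in X$,
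  \item for $j\in[k]$ and $j\leq d\leq n$, we have
    $\size{X\cap[d,j-1]}\geq j$ if and only if $d\leq x_j$.
  \end{enumerate}
\end{observation}
\begin{proof}
  We have $r_1=1$ and $r_k=\size{X\setminus[k-1]}$, while $r_{j+1}-r_j$
  is $0$ if $j\in X$ and $1$ otherwise. This gives (i) and (ii). Both
  conditions in (iii) say that $X$ has at least $r_j$ elements in
  $\Setx{d,\dots,n}$.
\end{proof}

Suppose that $k\geq 2$. The \emph{head} of $X$ is the element $1$ if
$1\in X$, and $\max X$ otherwise. Deleting the head from $X$ leaves the
\emph{tail} $X^-$, which never contains $1$. We write $X^--1$ for the
set $\Set{x-1}{x\in X^-}$.

\begin{observation}\label{obs:tail}
  The profile of $X^--1$ is $(x_2-1,\dots,x_k-1)$. In particular,
  $\max X^-=x_2$.
\end{observation}
\begin{proof}
  For $j\in[k-1]$, we must show that $x_{j+1}$ is the $r$-th largest
  element of $X^-$, where $r=j-\size{X^-\cap[j]}$. If $1\in X$, then we
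  have deleted the smallest element of $X$, and $r=r_{j+1}$. Otherwise we
  have deleted the largest one, which exceeds $j$, and $r=r_{j+1}-1$.
\end{proof}

\section{The edges of $\XG(n,k)$}
\label{sec:definition}

We begin with the definition from~\cite{KS22}. Let $A$ and $B$ be
disjoint $k$-subsets of $[n]$. The pair $AB$ is \emph{interlacing} if,
in the cyclic order, the elements of $A\cup B$ belong alternately to $A$
and to $B$. An interval $[d,c]$ with $c\geq1$ is \emph{$AB$-admissible} if
\begin{equation*}
  \size{A\cap[d,c]}=\size{B\cap[d,c]}=c
  \quad\text{and}\quad c,d\notin A\cup B.
\end{equation*}
To \emph{switch} at an interval is to move each element of $A\cup B$ in
this interval from its own set to the other one. The pair $AB$ is
\emph{almost-interlacing} if it can be made interlacing by switching
successively at $AB$-admissible intervals
$[d_1,c_1],\dots,[d_\ell,c_\ell]$, where $\ell\geq 0$ and
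\begin{equation*}
  1\leq c_1<\dots<c_\ell<k<d_\ell<\dots<d_1\leq n.
\end{equation*}
The graph $\XG(n,k)$ has the stable $k$-subsets of $[n]$ as vertices,
two of them being adjacent if they are disjoint and form an
almost-interlacing pair.

The next lemma replaces this definition in the arguments that follow.

\begin{lemma}\label{l:edges}
  Let $A$ and $B$ be disjoint semi-stable $k$-subsets of $[n]$. Then
  $AB$ is an edge of $\XG(n,k)$ if and only if
  \begin{equation}\label{eq:edge}
    a_j>b_{j+1}\quad\text{and}\quad b_j>a_{j+1}
    \qquad\text{for all $j\in[k-1]$.}
  \end{equation}
\end{lemma}
\begin{proof}
  Let $AB$ be an edge, with intervals $[d_i,c_i]$ as above, and suppose
  that~\eqref{eq:edge} fails, say $b_j<a_{j+1}$. Put $d=a_{j+1}$. By
  Observation~\ref{obs:profile}(iii),
  \begin{equation*}
    \size{A\cap[d,j]}\geq j+1\quad\text{and}\quad
    \size{B\cap[d,j-1]}\leq j-1.
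  \end{equation*}
  Let $I=[d,j-1]$ if $j\in B$, and $I=[d,j]$ otherwise. Then
  $\size{A\cap I}-\size{B\cap I}\geq2$. We compare $I$ with each interval
  $[d_i,c_i]$.
  \begin{itemize}
  \item If $c_i\leq j$, then $d_i>d$, for otherwise
    $\size{A\cap[d,j]}\leq c_i+(j-c_i)=j$. Since $c_i\notin B$, it
    follows that $[d_i,c_i]\subseteq I$.
  \item If $c_i>j$, then $d_i\leq d$, for otherwise $c_i\notin B$
    gives $\size{B\cap[d_i,c_i]}\leq(j-1)+(c_i-j)<c_i$. Hence
    $I\subseteq[d_i,c_i]$.
  \end{itemize}
  The intervals $[d_i,c_i]$ are nested, so each of them contains equally
  many elements of the two sets throughout the switching. Every switch
  therefore either preserves or interchanges the numbers of elements
  that the two sets have in $I$. In the end these numbers still differ by
  at least $2$, which is impossible for an interlacing pair.

  Conversely, assume~\eqref{eq:edge}. If $1,n\in A$, then $k\geq 2$ and
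  $a_2=a_1=n>b_1$, a contradiction. Thus $A$ is stable, and so is $B$.
  Put $p_j=\max\Setx{a_j,b_j}$ and $q_j=\min\Setx{a_j,b_j}$.
  By~\eqref{eq:edge} and Observation~\ref{obs:profile}(i), the elements of
  $(A\cup B)\setminus[k-1]$ are
  \begin{equation}\label{eq:chain}
    p_1>q_1\geq p_2>q_2\geq\dots\geq p_k>q_k.
  \end{equation}
  By Observation~\ref{obs:profile}(ii), the equality $q_j=p_{j+1}$ holds
  exactly when $j\in A\cup B$, and in that case $j$ lies in the same set
  as $q_j$.

  Consider each $c\in[k-1]$ such that $q_c$ and $p_{c+1}$ are distinct
  elements of the same set, and put $d=p_{c+1}+1$. Then $c\notin A\cup B$.
  By stability, $p_{c+1}<d<q_c$, so $d\notin A\cup B$. Since
  $a_{c+1}<d<a_c$, Observation~\ref{obs:profile}(iii) yields
  \begin{equation*}
    c\leq\size{A\cap[d,c-1]}\leq\size{A\cap[d,c]}\leq c,
  \end{equation*}
  and the same holds for $B$. Thus $[d,c]$ is $AB$-admissible. Moreover,
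  $d>k$, and $d$ strictly decreases as $c$ increases.

  Switch at all these intervals. For $j\in[k]$, each of $j$, $p_j$, $q_j$
  lies in $[d,c]$ if and only if $j\leq c$. By the choice of the
  intervals, the distinct elements in~\eqref{eq:chain} now alternate
  between the two sets. Let $j_1<\dots<j_r$ be the elements of
  $(A\cup B)\cap[k-1]$. Then $p_j$ and $p_{j+1}$ lie in different sets
  exactly when $j$ is one of $j_1,\dots,j_r$, and in that case $j$ still
  lies in the same set as $q_j=p_{j+1}$. Hence $p_1,j_1,\dots,j_r$
  alternate as well. So the $2k$ elements $q_k,\dots,p_1,j_1,\dots,j_r$
  alternate, and the new pair is interlacing.
\end{proof}

\section{Chromatic number}
\label{sec:chi}

This section is devoted to the lower bound in Theorem~\ref{thm:main}. We
use the Borsuk--Ulam theorem in its covering form
(see~\cite[Theorem~2.1.1]{Mat03}).

\begin{theorem}[Lyusternik and Shnirel'man; Borsuk]\label{thm:borsuk}
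  In any cover of the $N$-dimensional sphere by $N+1$ open sets, some set
  contains two antipodal points.
\end{theorem}

Let $T$ be the set of all vectors $t=(t_{2k},t_{2k+1},\dots,t_n)$ of
non-negative integers in which some entry is at least $k$. Vectors
$t,t'\in T$ are \emph{close} if for every $i$, either
$\size{t_i-t'_i}=1$ or $t_i=t'_i=0$.

Given $t\in T$ and $j\in[k]$, let $i(j)$ be the largest $i$ with
$t_i\geq j$, and let $u_j=i(j)-j+1$. Since $i(j)$ is non-increasing in $j$,
\begin{equation*}
  n\geq u_1>u_2>\dots>u_k\geq k+1.
\end{equation*}
Call $j$ \emph{low} if $t_{i(j)}-j$ is odd, and \emph{high} otherwise.
We define a $k$-subset of $[n]$ by
\begin{equation*}
  F(t)=\Set{j}{\text{$j$ is low}}\cup\Set{u_j}{\text{$j$ is high}}.
\end{equation*}

\begin{lemma}\label{l:close}
  If $t,t'\in T$ are close, then $F(t)F(t')$ is an edge of $\XG(n,k)$.
\end{lemma}
\begin{proof}
  We check that Lemma~\ref{l:edges} applies to $X=F(t)$ and $Y=F(t')$.
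  Primed symbols refer to $t'$.

  Let $j<k$. If $u_{j+1}=u_j-1$, that is, if $i(j+1)=i(j)$, then exactly
  one of $j$ and $j+1$ is low. This applies whenever $j$ is low, because
  then $t_{i(j)}\geq j+1$. So $X$ has no two consecutive elements within
  $[k]$, nor above $k$. It cannot contain both $k$ and $k+1$, as $k$ would
  then be both low and high. Hence $X$ is semi-stable, and so is $Y$.

  In the definition of the profile of $X$, the rank $r_j$ is one more
  than the number of high indices below $j$. Thus $x_j=u_j$ if $j$ is
  high, $x_j=u_{j+1}=u_j-1$ if $j<k$ is low, and $x_k=k<u_k$ if $k$ is low.
  For $j<k$, closeness gives $t'_{i(j+1)}\geq j$, so $i'(j)\geq i(j+1)$.
  From this and the symmetric inequality, we obtain
  \begin{equation}\label{eq:u}
    u'_j>u_{j+1}\quad\text{and}\quad u_j>u'_{j+1}.
  \end{equation}
  Therefore $y_j\geq u'_j-1\geq u_{j+1}\geq x_{j+1}$, and similarly
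  $x_j\geq y_{j+1}$. It remains to show that $X$ and $Y$ are disjoint,
  which also makes these inequalities strict.

  If $j\in[k]$ belongs to $X\cap Y$, then $j$ is low for both vectors. From
  $t_{i(j)}\geq j+1$ we get $i'(j)\geq i(j)$, and by symmetry
  $i'(j)=i(j)$. If $X\cap Y$ has an element above $k$, then
  by~\eqref{eq:u} it equals $u_j=u'_j$ for some $j$ that is high for both
  vectors, and again $i'(j)=i(j)$. In either case, $t_{i(j)}$ and
  $t'_{i(j)}$ are positive and of the same parity, contrary to closeness.
\end{proof}

\begin{proposition}\label{p:lower}
  For $k\geq1$ and $n\geq 2k$, we have $\chi(\XG(n,k))\geq n-2k+2$.
\end{proposition}
\begin{proof}
  The real line is covered by the open intervals
  \begin{equation*}
    J_s=\Set{\xi\in\mathbb R}{s-1<(-1)^s\xi<s+2},\qquad s=0,1,2,\dots.
  \end{equation*}
  Suppose that $\xi\in J_s$ and $-\xi\in J_{s'}$. If $s$ and $s'$ have the
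  same parity, then $s+s'<2$, so $s=s'=0$. Otherwise $\size{s-s'}<3$, so
  $\size{s-s'}=1$.

  Put $N=n-2k$, and let $S$ be the sphere of radius $(k+1)\sqrt{N+1}$
  about the origin in $\mathbb R^{N+1}$. Every point of $S$ has a coordinate
  of absolute value at least $k+1$, and this coordinate can lie in $J_s$
  only if $s\geq k$. Hence the open boxes
  $Q_t=J_{t_{2k}}\times\dots\times J_{t_n}$ with $t\in T$ cover $S$.

  Each $t\in T$ is close to $t+(1,\dots,1)$, so $F(t)$ is a vertex of
  $\XG(n,k)$ by Lemma~\ref{l:close}. Given any assignment of $N+1$
  colours to the vertices, give $Q_t$ the colour of $F(t)$. Apply
  Theorem~\ref{thm:borsuk} to the unions of the boxes of each colour. We
  find boxes $Q_t$ and $Q_{t'}$ of the same colour that contain a point
  of $S$ and its antipode, respectively. By the first paragraph, $t$ and
  $t'$ are close, so $F(t)F(t')$ is a monochromatic edge.
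\end{proof}

\section{Criticality}
\label{sec:critical}

For the induction, it is convenient to have every semi-stable $k$-subset
of $[n]$ as a vertex. Let $H(n,k)$ be obtained from $\XG(n,k)$ by adding
those that are not stable as isolated vertices. By
Lemma~\ref{l:edges}, two vertices of $H(n,k)$ are adjacent if and only if
they are disjoint and satisfy~\eqref{eq:edge}.

\begin{proposition}\label{p:colouring}
  Let $k\geq 1$ and $n\geq 2k$. For every edge $AB$ of $H(n,k)$, the graph
  $H(n,k)-AB$ is $(n-2k+1)$-colourable.
\end{proposition}
\begin{proof}
  We use induction on $k$. The case $k=1$ is clear, since $H(n,1)=K_n$.
  Let $k\geq 2$, and assume by symmetry that $a_2<b_2$. Put
  \begin{equation*}
    m=b_2,\qquad z=m+1,\qquad U=\Setx{1}\cup\Setx{z,\dots,n},
  \end{equation*}
  noting that $2\leq m<a_1\leq n$. Call a vertex $X$ \emph{heavy} if
  $x_2>m$, and \emph{light} otherwise. A heavy vertex $X$ has two
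  properties:
  \begin{enumerate}[label=(H\arabic*)]
  \item\label{h:two} $X$ contains at least two elements of $U$, namely
    its head and $x_2$,
  \item\label{h:nbr} every neighbour $Y$ of $X$ has an element greater
    than $z$, since $y_1>x_2\geq z$.
  \end{enumerate}

  By Observation~\ref{obs:tail}, the tails of light vertices lie in
  $\Setx{2,\dots,m}$. In particular, this set contains the disjoint
  tails $A^-$ and $B^-$, so $m-1\geq2(k-1)$. The same observation,
  together with~\eqref{eq:edge}, shows that $X\mapsto X^--1$ is a
  homomorphism from the subgraph induced by the light vertices to
  $H(m-1,k-1)$. Apply the induction hypothesis to the image of $AB$, and
  give each light vertex the colour of its image. This uses a set of
  $m-2k+2\geq 1$ \emph{old} colours, and the ends of any monochromatic edge
  have tails $A^-$ and $B^-$.

  Any edge with these tails joins $X=A^-\cup\Setx s$ to
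  $Y=B^-\cup\Setx t$, where the heads $s$ and $t$ satisfy
  \begin{equation}\label{eq:heads}
    s\in U\setminus\Setx1,\qquad t\in U\setminus\Setx z,\qquad s\neq t.
  \end{equation}
  Indeed, $\max X=x_1>y_2=m>\max A^-$ forces $s>m$. Furthermore,
  $t=1$ or $t>\max B^-=m$, and $t\neq z$ because $Y$ is semi-stable and
  contains $m$. In particular, \eqref{eq:heads} holds for $(s,t)=(a,b)$,
  where $a$ is the head of $A$ and $b$ is the head of $B$.

  We have $n-m-1=\size U-2$ \emph{new} colours left. With their help, we
  colour the heavy vertices and recolour some light ones so that no edge
  other than $AB$ is monochromatic.

  \medskip\noindent\emph{Case 1: $a=z$ or $b=1$.}
  Use the elements of $U\setminus\Setx{a,b}$ as the new colours, and colour
  every vertex that meets this set by one of its elements there. The new
  colour classes are independent. By~\ref{h:two}, a heavy vertex that is
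  still uncoloured contains both $a$ and $b$. By~\ref{h:nbr}, all its
  neighbours then meet $U\setminus\Setx{a,b}$, so it can safely be given
  any old colour.

  A monochromatic edge is now of the above form with
  $\Setx{s,t}=\Setx{a,b}$. Since $b=1$ or $a=z$,
  condition~\eqref{eq:heads} excludes $(s,t)=(b,a)$. So the edge is $AB$.

  \medskip\noindent\emph{Case 2: $a\neq z$ and $b\neq 1$.}
  By~\eqref{eq:heads}, the elements $1,z,a,b$ are distinct. Colour every
  vertex that meets $U\setminus\Setx{1,z,a,b}$ by one of its elements in
  this set. This leaves two new colours, which we assign to the following
  vertices among the rest:
  \begin{itemize}
  \item \emph{red} to the heavy vertices containing $a$, and to
    $B^-\cup\Setx a$ and $B^-\cup\Setx1$,
  \item \emph{blue} to the heavy vertices not containing $a$, and to
    $A^-\cup\Setx z$.
  \end{itemize}
  (Should one of the three named sets not be a vertex, it is ignored.)

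  By~\ref{h:nbr}, neither $B^-\cup\Setx1$ nor $A^-\cup\Setx z$ has a
  heavy neighbour. The red vertices other than $B^-\cup\Setx1$ all contain
  $a$, and $B^-\cup\Setx1$ meets $B^-\cup\Setx a$. By~\ref{h:two}, each
  heavy blue vertex contains two of the three elements $1,z,b$, so any two
  such vertices meet. Thus all the new colour classes are independent,
  and every heavy vertex has a new colour.

  A monochromatic edge is therefore of the above form with
  $s,t\in\Setx{1,z,a,b}$. As its ends have kept their old colours,
  $s\neq z$ and $t\notin\Setx{1,a}$. Now~\eqref{eq:heads} gives $t=b$ and
  then $s=a$. Once again, the edge is $AB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Every stable set forms an interlacing pair with its cyclic shift by
  one, so $\XG(n,k)$ has no isolated vertex. Hence every proper subgraph
  misses an edge, and is $(n-2k+1)$-colourable by
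  Proposition~\ref{p:colouring}. Restoring a single deleted edge costs at
  most one more colour, so $\chi(\XG(n,k))\leq n-2k+2$.
  Proposition~\ref{p:lower} gives equality, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar78}
I.~B\'ar\'any.
\newblock A short proof of Kneser's conjecture.
\newblock \emph{J. Combin. Theory Ser. A} 25 (1978), 325--326.

\bibitem{KS20}
T.~Kaiser and M.~Stehl\'{\i}k.
\newblock Edge-critical subgraphs of Schrijver graphs.
\newblock \emph{J. Combin. Theory Ser. B} 144 (2020), 191--196.

\bibitem{KS22}
T.~Kaiser and M.~Stehl\'{\i}k.
\newblock Edge-critical subgraphs of Schrijver graphs II: The general case.
\newblock \emph{J. Combin. Theory Ser. B} 152 (2022), 453--482.
\newblock Statement numbers refer to arXiv:2007.09204.

\bibitem{Kne55}
M.~Kneser.
\newblock Aufgabe 360.
\newblock \emph{Jahresber. Deutsch. Math.-Verein.} 58 (1955), 27.

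\bibitem{Lov78}
L.~Lov\'asz.
\newblock Kneser's conjecture, chromatic number, and homotopy.
\newblock \emph{J. Combin. Theory Ser. A} 25 (1978), 319--324.

\bibitem{Mat03}
J.~Matou\v{s}ek.
\newblock \emph{Using the Borsuk--Ulam Theorem}.
\newblock Universitext, Springer, 2003.

\bibitem{MS19}
T.~M\"uller and M.~Stehl\'{\i}k.
\newblock Generalised Mycielski graphs and the Borsuk--Ulam theorem.
\newblock arXiv:1710.01072.

\bibitem{Sch78}
A.~Schrijver.
\newblock Vertex-critical subgraphs of Kneser graphs.
\newblock \emph{Nieuw Arch. Wisk. (3)} 26 (1978), 454--461.

\bibitem{Sch10}
C.~Schultz.
\newblock Paths of homomorphisms from stable Kneser graphs.
\newblock arXiv:1006.0474.

\bibitem{ST06}
G.~Simonyi and G.~Tardos.
\newblock Local chromatic number, Ky Fan's theorem, and circular colorings.
\newblock \emph{Combinatorica} 26 (2006), 587--626.

\bibitem{Sta76}
S.~Stahl.
\newblock $n$-tuple colorings and associated graphs.
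\newblock \emph{J. Combin. Theory Ser. B} 20 (1976), 185--203.

\bibitem{Sti85}
M.~Stiebitz.
\newblock \emph{Beitr\"age zur Theorie der f\"arbungskritischen Graphen}.
\newblock Habilitation thesis, Technische Hochschule Ilmenau, 1985.

\end{thebibliography}

\end{document}
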